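\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{startheorem}{Theorem}

\begin{document}

\title{Dynamic Envy-Freeness up to One Good\\ with Linearly Many Adjustments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the following online fair division problem. Indivisible goods arrive one at a time and must be divided among $n$ agents with additive valuations. The allocation must be envy-free up to one good (EF1) after every arrival, and the aim is to make few \emph{adjustments}, that is, transfers of previously allocated goods. He, Procaccia, Psomas and Zeng (IJCAI 2019) showed that with three or more agents the number of adjustments needed for $T$ goods lies between $\Omega(T)$ and $O(T^{3/2})$, and left this gap open.

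We close the gap for every fixed number of agents. We give a deterministic online algorithm that makes $O(T n^2\log^2 n)$ adjustments in total, and whose number of adjustments in any single round depends only on $n$. The algorithm adapts the tower-spaced rounding that Im, Moseley, Munagala and Pruhs used to share a divisible resource with few disruptions. We then let goods depart as well as arrive, and obtain polylogarithmically many adjustments per update. Finally, we show that for fixed $n$ an EF1 allocation can be found with polylogarithmically many value queries.
\end{abstract}

\section{Introduction}

Many indivisible resources, such as equipment, rooms or machines, are acquired gradually, and their users expect a fair division at all times. Irrevocable decisions cannot provide this, since an adversary can make envy grow without bound~\cite{BKPP}. Recomputing the division after each acquisition restores fairness, but may take almost every good away from its holder. We ask how little reallocation is enough.

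We use the model of He, Procaccia, Psomas and Zeng~\cite{HPPZ}. There are $n\ge 2$ agents. In each round $t=1,\dots,T$ a good $g$ arrives, and its value $v_i(g)\ge 0$ to each agent $i$ is revealed. Valuations are additive, so $v_i(S)=\sum_{g\in S}v_i(g)$. The algorithm then partitions all goods seen so far into bundles $A_1,\dots,A_n$, knowing neither the future goods nor $T$. Each earlier good that changes owner in the round counts as one \emph{adjustment}. Every allocation must meet the following standard requirement~\cite{LMMS,Budish}.

\begin{definition}
An allocation $A$ is \emph{envy-free up to one good (EF1)} if for all agents $i,j$ with $A_j\neq\emptyset$ there is a good $g\in A_j$ such that $v_i(A_i)\ge v_i(A_j)-v_i(g)$.
\end{definition}

\subsection{Background and Round Robin}

For two agents, He et al.~\cite{HPPZ} proved that $\Theta(T)$ adjustments are necessary and sufficient. For three or more agents they proved a lower bound of $\Omega(T)$ and an upper bound of $O(T^{3/2})$.

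Their upper bound uses \emph{round robin}, in which the agents take turns picking a favorite remaining good. The outcome is EF1, and nobody envies an agent who comes later in the picking order. Two piles divided in opposite orders therefore combine into an EF1 allocation. Their algorithm keeps a side pile of $\sqrt T$ goods, redivided in every round, and a main pile, redivided every $\sqrt T$ rounds.

One would like to add more piles, but each pair of agents has only two relative orders, and a third pile can push envy beyond one good. Vector balancing keeps envy within a bounded number of goods at little cost~\cite{BG,GGKKS}, but EF1 leaves no room for even a tiny extra error. This suggests two questions.
\begin{itemize}
\item With three or more agents, do a constant number of adjustments per good suffice?
\item Can EF1 be maintained cheaply when goods may also depart?
\end{itemize}

\subsection{Our Results}

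We answer both questions positively for every fixed $n$. All logarithms are to base $2$, and all hidden constants are absolute.

\subsubsection{Only Arrivals}

Our main result, proved in Section~\ref{sec:arrival}, shows that the optimal number of adjustments is $\Theta(T)$.

\begin{theorem}\label{thm:arrival}
There is a deterministic online algorithm that maintains an EF1 allocation with $O(Tn^2\log^2 n)$ adjustments. The number of adjustments in each round is bounded by a function of $n$ alone. For fixed $n$ this is optimal, since every deterministic online algorithm makes at least $\lfloor T/(n+1)\rfloor$ adjustments on some instance.
\end{theorem}

The upper bound is the new part. A linear lower bound is already in~\cite{HPPZ}, and we include a short proof for completeness.

The algorithm collects goods into \emph{groups}, each split into $n$ parts that every agent values almost equally. The imbalance of a group can be made to decay nearly exponentially in the number of goods from which the group is chosen. We exploit this with an idea of Im, Moseley, Munagala and Pruhs~\cite{IMMP}. They round the fair shares of jobs up to a tower-spaced sequence of values, chosen so that each value times the number of jobs receiving it forms a summable series. Each job then changes its share only $O(\log^*)$ times. We place groups on tower-spaced levels of imbalance, chosen so that each imbalance times the number of groups on its level forms a summable series. The budget being shared is the one good of envy that EF1 permits. For fixed $n$ this alone gives $O(T\log^* T)$ adjustments.

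To remove the factor $\log^* T$, we show that groups with imbalance $2^{-\Theta(n^3)}$ can be absorbed indefinitely at constant amortized cost. The final algorithm thus needs only a constant number of levels of the tower. They supply this very fine balance while the pile that is redivided in every round stays small.

\subsubsection{Arrivals and Departures}

In Section~\ref{sec:departure} an update is either the arrival of a good or the departure of any good that is present.

\begin{theorem}\label{thm:departure}
Suppose that at most $T\ge2$ goods are present at any time, where $T$ is known. There is a deterministic online algorithm that maintains an EF1 allocation with $O(n^2\log^3(nT))$ adjustments per update in the worst case.
\end{theorem}

\subsubsection{Value Queries}

Groups also help in a static problem. A \emph{value query} returns $v_i(S)$ for a chosen agent $i$ and set $S$. Oh, Procaccia and Suksompong~\cite{OPS} showed that $O(\log m)$ queries suffice to find an EF1 allocation of $m$ goods among two or three additive agents, and left the case of more agents open. Section~\ref{sec:query} proves the following.

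\begin{theorem}\label{thm:query}
An EF1 allocation of $m$ goods among $n$ additive agents can be found deterministically with $O(n^3\log^3(nm))$ value queries.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Model & Measure & Earlier bound & This paper\\
\hline
Arrivals, $n\ge3$ & total adjustments & $\Omega(T)$, $O(T^{3/2})$ \cite{HPPZ} & $\Theta(T)$\\
Arrivals and departures & adjustments per update & $O(T)$ (trivial) & $O(\log^3T)$\\
Static, $n\ge4$ & value queries & $O(m)$ (trivial) & $O(\log^3m)$\\
\hline
\end{tabular}
\caption{Bounds for EF1 with a fixed number of agents and arbitrary additive valuations. The earlier bounds are the best that we know of.}
\label{tab:summary}
\end{table}

\subsection{Summary and Related Work}

Table~\ref{tab:summary} lists the results. Linear bounds were known for restricted valuations. In particular, if each agent has at most $d$ distinct values for single goods, then $O(dT)$ adjustments suffice, by a result of Yang~\cite{Yang} that sharpens one in~\cite{HPPZ}. We know of no earlier improvement on $O(T^{3/2})$ for general additive valuations. That bound does not depend on $n$, and it remains better than ours once $n$ exceeds roughly $T^{1/4}$. Our algorithms find groups by exhaustive search, so we make no claim of running time polynomial in $n$.

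Besides the tower of~\cite{IMMP} and the opposite orders of~\cite{HPPZ}, we borrow several tools. Finding disjoint sets with equal sums through the pigeonhole principle and the sunflower lemma goes back to Erd\H{o}s and S\'ark\"ozy~\cite{ES}, and Jin~\cite{Jin} used this method for memory reallocation. Lemma~\ref{lem:pool} is the floating-variable argument of B\'ar\'any and Grinberg~\cite{BG}. The margin in Lemma~\ref{lem:guards} is in the spirit of the irrevocable advantage of Brams and Taylor~\cite{BT} in cake cutting. The tree in Section~\ref{sec:departure} follows the one that Gupta et al.~\cite{GGKKS} use for dynamic vector balancing.

\section{Balanced Groups}\label{sec:groups}

This section sets up the two lemmas that all three algorithms use. Fix numbers $\mu_1,\dots,\mu_n\ge0$, which we call \emph{scales}. For an allocation $X$ of some of the goods, let $e_{ij}(X)=v_i(X_j)-v_i(X_i)$ be the envy of $i$ for $j$.

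\begin{definition}
An allocation $X$ is \emph{$\varepsilon$-safe} if $e_{ij}(X)\le0$ for all $i<j$, and $e_{ij}(X)\le\varepsilon\mu_i$ for all $i>j$.
\end{definition}

By additivity, an $\varepsilon$-safe and an $\varepsilon'$-safe allocation of disjoint sets of goods combine into an $(\varepsilon+\varepsilon')$-safe allocation.

\begin{lemma}\label{lem:complete}
Let $X$ be $1$-safe. Suppose that for every agent $i$ with $\mu_i>0$, at least $n$ of the goods not allocated by $X$ are each worth at least $\mu_i$ to $i$. Divide all goods not allocated by $X$ by round robin in the order $n,n-1,\dots,1$. Then the combined allocation is EF1.
\end{lemma}

\begin{proof}
Let $Y$ be the round-robin allocation, and fix $i\neq j$. Let $a_r$ and $b_r$ be the values to $i$ of the $r$th picks of $i$ and of $j$, where a missing pick has value $0$. It suffices to show that $e_{ij}(X)+e_{ij}(Y)\le b_1$.

If $i<j$, then $a_r\ge b_{r+1}$ for all $r$. Hence $e_{ij}(Y)\le b_1$, while $e_{ij}(X)\le0$.

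If $i>j$, then $a_r\ge b_r$ for all $r$, so $e_{ij}(Y)\le b_1-a_1$. At most $n-1$ goods are taken before the first pick of $i$, so $a_1\ge\mu_i\ge e_{ij}(X)$.
\end{proof}

\begin{definition}
A \emph{group} is a tuple $G=(G_1,\dots,G_n)$ of disjoint sets of goods, not all empty, called its \emph{parts}. Its \emph{spread} for agent $i$ is $s_i(G)=\max_a v_i(G_a)-\min_a v_i(G_a)$. The group is \emph{$\delta$-balanced} if $s_i(G)\le\delta\mu_i$ for every $i$.
\end{definition}

To \emph{deal} a group, we let agents $1,2,\dots,n$ in this order each take a most valuable remaining part, with ties broken by a fixed rule. Dealing a $\delta$-balanced group gives a $\delta$-safe allocation.

To find groups we use the sunflower lemma. A \emph{sunflower with $p$ petals} consists of $p$ distinct sets whose pairwise intersections all equal one set, its kernel. The following bound is due to Bell, Chueluecha and Warnke~\cite{BCW}, building on~\cite{ALWZ}.

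\begin{startheorem}[\cite{BCW}]
There is a constant $C\ge4$ such that for all integers $p,w\ge2$, every family of at least $(Cp\log w)^w$ distinct sets of size $w$ contains a sunflower with $p$ petals.
\end{startheorem}

Throughout the paper, $c=\lceil 24C\rceil$.

\begin{lemma}\label{lem:find}
Let $x\ge\max\{2,\log n\}$ be an integer. From any $cn^2x^2$ goods with $v_i(g)\le\mu_i$ for all $i$, one can select a $2^{-x}$-balanced group.
\end{lemma}

\begin{proof}
Let $k=cn^2x^2$ and $w=4nx$. Give each $w$-element subset $W$ of the goods the signature $(\lfloor 2^xv_i(W)/\mu_i\rfloor)_{i=1}^n$. If $\mu_i=0$, then $v_i(W)=0$ and we take that coordinate to be $0$. Since $n\le 2^x$ and $8x\le2^{2x}$, the number of signatures is at most
\[
(w2^x+1)^n\le(8nx2^x)^n\le 2^{4xn}=2^w .
\]
Also $\log w\le 2+x+\log x\le 3x$, so the number of subsets is
\[
\binom kw\ge(k/w)^w\ge(6Cnx)^w\ge 2^w(Cn\log w)^w .
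\]
Thus at least $(Cn\log w)^w$ subsets share a signature, and they contain a sunflower $W_1,\dots,W_n$ with some kernel $Z$. The sets $G_a=W_a\setminus Z$ are disjoint. They are nonempty because the $W_a$ are distinct and have equal size. Finally, $|v_i(G_a)-v_i(G_b)|=|v_i(W_a)-v_i(W_b)|\le2^{-x}\mu_i$ for all $i,a,b$.
\end{proof}

\paragraph{Choosing the scales.}
Each agent ranks goods by decreasing value, with ties broken by arrival order. For a set $S$ of goods, the \emph{reserve} of $S$ consists of the goods that are among the top $n$ of $S$ for some agent. It has at most $n^2$ goods. The other goods of $S$ are \emph{ordinary}. Let $\mu_i(S)$ be the value to $i$ of its $n$th ranked good in $S$, or $0$ if $|S|<n$.

With these scales, Lemma~\ref{lem:find} applies to ordinary goods, and Lemma~\ref{lem:complete} applies to every $1$-safe allocation of ordinary goods. Moreover, if $S\subseteq S'$, then
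\begin{equation}\label{eq:monotone}
\mu_i(S)\le\mu_i(S')\text{ for all $i$, and every ordinary good of $S$ is ordinary in $S'$.}
\end{equation}

\section{Arrival Model and Proof of Theorem~\ref{thm:arrival}}\label{sec:arrival}

We now prove the main theorem, whose statement we recall.

\begin{startheorem}
There is a deterministic online algorithm that maintains an EF1 allocation with $O(Tn^2\log^2 n)$ adjustments. The number of adjustments in each round is bounded by a function of $n$ alone. Every deterministic online algorithm makes at least $\lfloor T/(n+1)\rfloor$ adjustments on some instance.
\end{startheorem}

\subsection{Upper Bound}

Here the reserve and the scales are always those of the set of goods that have arrived. By~\eqref{eq:monotone}, ordinary goods stay ordinary, balanced groups stay balanced, and safe allocations stay safe. We first build the tower, then show how to absorb well-balanced groups, and finally combine the two.

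\subsubsection{A Tower of Levels}\label{sec:tower}

\noindent{\bf Intuition.}
Suppose $T\ge2$ is known, and let $x=\lceil\log(nT)\rceil$. Whenever $cn^2x^2$ ordinary goods are ungrouped, extract a group and deal it permanently. There are at most $T$ groups, so together they are $1$-safe. Only the round-robin pile needs redividing, and it has $O(n^2\log^2(nT))$ goods.

This pile is large because every group is made precise enough for the whole run. A group with imbalance $2^{-x}$ is in fact good enough until about $2^x$ such groups have accumulated. At that point there are exponentially more goods to choose from, and they can be regrouped with far better balance. Repeating this step gives a tower, as in~\cite{IMMP}.

\medskip
\noindent{\bf Parameters.}
Let $x_1$ be the least multiple of $4$ with $x_1\ge20$ and $2^{x_1/2}\ge8cn^2$. For $\ell\ge1$ define
\[
x_{\ell+1}=2^{x_\ell/4}\qquad\text{and}\qquad k_\ell=cn^2x_\ell^2 .
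\]
Then $k_1=O(n^2\log^2n)$. Every $x_\ell$ is a multiple of $4$, and $x_{\ell+1}\ge x_\ell+2$. It follows that
\begin{equation}\label{eq:budget}
2k_{\ell+1}\cdot2^{-x_\ell}=2cn^2\,2^{-x_\ell/2}\le2^{-\ell-1}\qquad\text{for all }\ell\ge1.
\end{equation}

\medskip
\noindent{\bf Algorithm Description.}
The ordinary goods are kept on levels $0,1,2,\dots$. Level $0$ holds ungrouped goods. Each level $\ell\ge1$ holds $2^{-x_\ell}$-balanced groups, each dealt separately. Let $P_\ell$ be the set of goods on levels $0,\dots,\ell$. We maintain the invariant
\begin{equation}\label{eq:invariant}
|P_\ell|<2k_{\ell+1}\qquad\text{for every level }\ell\ge0 .
\end{equation}
An arrival makes at most $n$ goods ordinary, and we insert them into level $0$ one at a time. If an insertion violates~\eqref{eq:invariant}, we take the largest $\ell$ with $|P_\ell|=2k_{\ell+1}$ and perform an \emph{$\ell$-rebuild}:
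\begin{enumerate}
\item Dissolve all groups on levels $1,\dots,\ell$, and put their goods on level $0$.
\item For $r=\ell+1,\ell,\dots,1$ in turn, do the following. While level $0$ has at least $k_r$ goods, apply Lemma~\ref{lem:find} with $x=x_r$ to $k_r$ of them, and move the resulting group to level $r$.
\end{enumerate}
At the end of the round, the reserve and level $0$ together form one pile, which is divided by round robin in the order $n,\dots,1$.

\begin{lemma}\label{lem:tower}
Invariant~\eqref{eq:invariant} is maintained, and the dealt groups together form a $\frac12$-safe allocation. For each $\ell$ there are at most $T/k_{\ell+1}$ $\ell$-rebuilds.
\end{lemma}

\begin{proof}
After an $\ell$-rebuild we have $|P_r|<k_{r+1}$ for all $r\le\ell$. For $r>\ell$ the set $P_r$ is unchanged, and it satisfies~\eqref{eq:invariant} by the maximality of $\ell$. So the invariant is restored.

Level $\ell\ge1$ has fewer than $2k_{\ell+1}$ groups, so it is $2^{-\ell-1}$-safe by~\eqref{eq:budget}. These numbers sum to at most $\frac12$.

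Finally, $|P_\ell|<k_{\ell+1}$ holds at the start and after every $\ell'$-rebuild with $\ell'\ge\ell$. Rebuilds with $\ell'<\ell$ do not change $P_\ell$, and an insertion adds one good to it. Hence each $\ell$-rebuild comes at least $k_{\ell+1}$ insertions after the previous one, or after the start. There are at most $T$ insertions.
\end{proof}

\begin{corollary}\label{cor:logstar}
This algorithm maintains EF1 with $O(T(n^2\log^2n+\log^*T))$ adjustments.
\end{corollary}

\begin{proof}
EF1 follows from Lemmas~\ref{lem:complete} and~\ref{lem:tower}. A good changes owner in a round only if it takes part in a rebuild or ends the round in the round-robin pile. That pile has at most $n^2+2k_1$ goods. For each $\ell$, the $\ell$-rebuilds involve at most $2T$ goods in total, counted with multiplicity, and they occur only if $k_{\ell+1}\le T$. For $\ell\ge2$ we have $x_\ell\ge32$, so $x_{\ell+1}\ge4x_\ell$ and $x_{\ell+2}\ge2^{x_\ell}$. Thus only $O(\log^*T)$ values of $\ell$ contribute.
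\end{proof}

\subsubsection{Absorbing Well-Balanced Groups}

We next describe a structure, the \emph{vault}, that accepts any number of groups without accumulating envy. Groups are deposited in batches and are never dissolved. Cancelling their imbalances against each other keeps all envy small. The difficulty is that safety requires no envy at all when $i<j$. We therefore use a bounded number of groups to give each agent a strict advantage over all later agents.

Define
\[
Q=n\binom n2,\qquad K_0=2n^2\,2^Q,\qquad K=nK_0+2n^2=2^{O(n^3)} .
\]
Each agent $i$ ranks the deposited groups by decreasing $s_i$, with ties broken by order of deposit. A group is a \emph{guard} if it is among the top $K_0$ for some agent. All other groups form the \emph{pool}. A group that enters the pool never leaves it. Let $\theta_i$ be the largest value of $s_i$ in the pool, or $0$ if the pool is empty.

\begin{lemma}\label{lem:pool}
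One can maintain an allocation $X$ of the pool with $e_{ij}(X)\le2n^2\theta_i$ for all $i\ne j$, such that at any time all but at most $n^2$ pool groups are allocated permanently.
\end{lemma}

\begin{proof}
In \emph{rotation} $r\in\{1,\dots,n\}$ of a group $G$, each agent $a$ receives $G_{a+r}$, with indices taken modulo $n$. Write $e_{ij}(G,r)$ for the resulting envy. Then $|e_{ij}(G,r)|\le s_i(G)$ and $\sum_r e_{ij}(G,r)=0$.

For each pool group $G$ we keep weights $y_{G,r}\ge0$ with $\sum_r y_{G,r}=1$, such that
\begin{equation}\label{eq:fractional}
\sum_{G}\sum_r y_{G,r}\,e_{ij}(G,r)=0\qquad\text{for all }i\neq j .
\end{equation}
A group enters with all weights equal to $1/n$, which preserves~\eqref{eq:fractional}. Call a group \emph{floating} if it has at least two positive weights.

Suppose more than $n^2$ groups are floating. For each of them choose two rotations $r_G\ne r'_G$ of positive weight. The $n(n-1)$ homogeneous equations
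\[
\sum_{G\text{ floating}}z_G\bigl(e_{ij}(G,r_G)-e_{ij}(G,r'_G)\bigr)=0\qquad(i\ne j)
\]
have a nonzero solution $z$. Add $\lambda z_G$ to $y_{G,r_G}$ and subtract it from $y_{G,r'_G}$, raising $\lambda$ from $0$ until one of these weights reaches $0$. This preserves~\eqref{eq:fractional} and reduces the number of positive weights. We repeat until at most $n^2$ groups are floating.

A group that is not floating never has its weights changed again. We allocate it permanently by its rotation of weight $1$. We allocate each floating group by an arbitrary rotation. Its contribution to $e_{ij}(X)$ differs from its contribution to~\eqref{eq:fractional} by at most $2s_i(G)\le2\theta_i$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:guards}
There is an allocation $Y$ of the guards, giving each agent one part of each guard, such that $e_{ij}(Y)\le-2n^2\theta_i$ for all $i<j$.
\end{lemma}

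\begin{proof}
If the pool is empty, deal each guard separately. Otherwise every agent $i$ has $K_0$ guards with $s_i\ge\theta_i$. We will merge some guards into one group $H=(H_1,\dots,H_n)$, with each $H_a$ receiving one part of each merged guard, so that
\begin{equation}\label{eq:gap}
|v_i(H_a)-v_i(H_b)|\ge2n^2\theta_i\qquad\text{for all $i$ and all }a\ne b .
\end{equation}
This suffices. Deal $H$, and deal each remaining guard separately. If $i<j$, then $i$ chooses its part of $H$ while the part of $j$ is still available. By~\eqref{eq:gap}, $H$ contributes at most $-2n^2\theta_i$ to $e_{ij}(Y)$. The other guards contribute at most $0$.

Start with all $H_a$ empty. Number the $Q$ pairs $(i,\{a,b\})$ from $1$ to $Q$, and let $m_q=2n^2\,2^{Q-q}$. In step $q=1,\dots,Q$, consider the $q$th pair, naming $a$ and $b$ so that currently $v_i(H_a)\ge v_i(H_b)$. Take the $m_q$ unused guards that agent $i$ ranks highest. Sort the parts of each by $v_i$. Add its best part to $H_a$, its worst part to $H_b$, and one other part to each other set of $H$.

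Let $\sigma$ be the least value of $s_i$ among these $m_q$ guards. Fewer than $K_0$ guards are used over all steps, so $\sigma\ge\theta_i$. After step $q$ we have $v_i(H_a)-v_i(H_b)\ge m_q\sigma$. Every guard used later has $s_i\le\sigma$, and so reduces this difference by at most $\sigma$. The number of guards used later is $\sum_{q'>q}m_{q'}=m_q-2n^2$. The final difference is therefore at least $2n^2\sigma\ge2n^2\theta_i$, which proves~\eqref{eq:gap}.
\end{proof}

After each batch, the vault updates the pool as in Lemma~\ref{lem:pool} and reallocates the guards as in Lemma~\ref{lem:guards}.

\begin{corollary}\label{cor:vault}
If all deposited groups are $\delta$-balanced, then the allocation of the vault is $K\delta$-safe. Each batch changes owners in at most $K$ previously deposited groups.
\end{corollary}

\begin{proof}
For $i<j$ the bounds in the two lemmas sum to $0$. For $i>j$, each of the at most $nK_0$ guards contributes at most $\delta\mu_i$ to the envy, and the pool contributes at most $2n^2\theta_i\le2n^2\delta\mu_i$. The only groups not allocated permanently are the guards and the floating groups, and there are at most $nK_0+n^2\le K$ of them.
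\end{proof}

\subsubsection{The Final Algorithm}

Let $L\ge1$ be the least index with $k_{L+1}\ge Kk_L$, or equivalently $2^{x_L/2}/x_L^2\ge K$. Such an index exists because $x_\ell\to\infty$. We have $x_2\ge n$ and $x_3\ge2^{n/4}$, while $K=2^{O(n^3)}$. Hence $L\le3$ for all large $n$, and so $L=O(1)$.

Run the algorithm of Section~\ref{sec:tower} with levels $0,\dots,L$ only, changing just the $L$-rebuild. In an $L$-rebuild, step 2 starts at $r=L$ instead of $r=L+1$. Afterwards all groups on level $L$ are removed from the levels and deposited in the vault as one batch. Then $|P_L|=|P_{L-1}|<k_L\le k_{L+1}$, so the proof of Lemma~\ref{lem:tower} applies unchanged.

\medskip
\noindent{\bf Fairness.}
The deposited groups are $2^{-x_L}$-balanced, and $K2^{-x_L}\le k_{L+1}2^{-x_L}\le\frac12$ by~\eqref{eq:budget}. So the vault is $\frac12$-safe by Corollary~\ref{cor:vault}. The dealt groups on the levels are $\frac12$-safe by Lemma~\ref{lem:tower}. Both contain only ordinary goods, and so Lemma~\ref{lem:complete} shows that the allocation is EF1 after every round.

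\medskip
\noindent{\bf Adjustments.}
Each deposited group has at most $k_L$ goods. An $L$-rebuild, including its deposit, therefore affects at most $2k_{L+1}+Kk_L\le3k_{L+1}$ goods. An $\ell$-rebuild with $\ell<L$ affects $2k_{\ell+1}$ goods. Any other good that changes owner ends the round in the round-robin pile. By Lemma~\ref{lem:tower}, the total number of adjustments is at most
\[
(n^2+2k_1)\,T+3(L+1)\,T=O(Tn^2\log^2n).
\]
A round has at most $n$ rebuilds, and hence at most $n^2+2k_1+3nk_{L+1}$ adjustments. This quantity depends only on $n$, which completes the upper bound.

\subsection{Lower Bound}

The adversary works in phases of $n+1$ rounds, and we show that each phase forces an adjustment. At the start of a phase, choose $\lambda$ larger than every agent's total value for all earlier goods. Call the goods of the phase \emph{new}, and suppose that the algorithm makes no adjustment during the phase.

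The first $n-1$ new goods are worth $2\lambda$ to everyone. Some agent $a$ receives none of them, and so values its bundle below $\lambda$. By EF1, no agent holds two new goods. Thus every agent other than $a$ holds exactly one. The next good is worth $\lambda$ to $a$ and $4\lambda$ to everyone else. For the same reason, it must go to $a$.

The last good is worth $4\lambda$ to everyone. If it goes to $a$, then any other agent values its own bundle below $3\lambda$, and values $A_a$ minus any one good at $4\lambda$ or more. If it goes to $b\ne a$, then $a$ values its own bundle below $2\lambda$, and values $A_b$ minus any one good at $2\lambda$ or more. Both cases violate EF1. So there are at least $\lfloor T/(n+1)\rfloor$ adjustments, and Theorem~\ref{thm:arrival} is proved.

\section{Departures and Proof of Theorem~\ref{thm:departure}}\label{sec:departure}

A departure can break a group. It can also lower the scales, and thereby unbalance other groups. We handle both effects by balancing each group against local scales.

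\begin{startheorem}
Suppose that at most $T\ge2$ goods are present at any time, where $T$ is known. There is a deterministic online algorithm that maintains an EF1 allocation with $O(n^2\log^3(nT))$ adjustments per update in the worst case.
\end{startheorem}

\noindent{\bf Algorithm Description.}
Let $x=\lceil\log(nT)\rceil$ and $k=cn^2x^2$. Store the goods at distinct leaves of a complete binary tree of height $\lceil\log T\rceil$. Each node has an \emph{output} set. A leaf outputs its good, if it has one.

At an internal node $u$, let $S_u$ be the union of the outputs of its children. While at least $k$ ordinary goods of $S_u$ are ungrouped, extract a group from them by Lemma~\ref{lem:find} with scales $\mu_i(S_u)$, and deal it. The node outputs the remaining goods of $S_u$, of which there are fewer than $n^2+k$.

The output of the root is divided by round robin in the order $n,\dots,1$. An update changes one leaf, and we recompute only the ancestors of that leaf, from the bottom up.

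\medskip
\noindent{\bf Analysis.}
Let $S$ be the set of goods present. Since $S_u\subseteq S$, property~\eqref{eq:monotone} shows that every group consists of ordinary goods of $S$ and is $2^{-x}$-balanced for the scales $\mu_i(S)$. There are at most $T\le2^x$ groups, so together they are $1$-safe. Lemma~\ref{lem:complete} gives EF1.

Groups at nodes that are not recomputed keep their owners. Every other good lies in the new set $S_u$ of some recomputed node $u$. So an update causes at most $2(n^2+k)\lceil\log T\rceil=O(n^2\log^3(nT))$ adjustments.

\section{Value Queries: Proof of Theorem~\ref{thm:query}}\label{sec:query}

Here we apply Lemma~\ref{lem:find} to blocks of goods, treating each block as a single good.

\begin{startheorem}
An EF1 allocation of $m$ goods among $n$ additive agents can be found deterministically with $O(n^3\log^3(nm))$ value queries.
\end{startheorem}

Let $x=\lceil\log(2nm^2)\rceil$ and $k=cn^2x^2$. If $m\le n^2$, query all single goods and use round robin. Otherwise proceed as follows.

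First set aside $n$ goods for each agent $i$, one at a time. To find one, repeatedly halve the set of goods not yet set aside, keeping a half with the larger average value to $i$. This takes $O(\log m)$ queries and yields a good worth at least the average. Let $S$ be the set of goods left after all agents are served, and define the scales $\mu_i=v_i(S)/m$. Each of the $n$ goods set aside for $i$ is worth at least $\mu_i$ to $i$.

Next, repeat the following phase while more than $2k$ goods of $S$ are ungrouped. Cut these goods into $2k$ blocks whose sizes differ by at most one, and query every agent on every block. Each block is worth at most $m\mu_i$ to agent $i$. Apply Lemma~\ref{lem:find} to the blocks, with scales $m\mu_i$, until fewer than $k$ blocks remain. Deal the resulting groups, which needs no further queries. Block sizes differ by a factor of at most two, so the phase groups at least a third of the ungrouped goods. Hence there are $O(\log m)$ phases, each with $2nk$ queries.

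Every group has $s_i\le2^{-x}m\mu_i\le\mu_i/m$, and there are at most $m$ groups. Together they are therefore $1$-safe. At most $n^2+2k$ goods remain, including those set aside. Query them individually and apply Lemma~\ref{lem:complete}. The allocation is EF1, and the number of queries is $O(nk\log m)=O(n^3\log^3(nm))$.

\section{Conclusions}

For any fixed number of additive agents, maintaining EF1 over $T$ arrivals takes $\Theta(T)$ adjustments, and a constant number in every round is enough. Departures can be handled with polylogarithmically many adjustments per update.

Several questions remain. First, we have not determined the dependence on $n$: the amortized cost per good lies between $\Omega(1/n)$ and $O(n^2\log^2n)$, and our bound for a single round is far larger. Second, can $T\cdot\mathrm{poly}(n)$ adjustments be achieved in time polynomial in $n$? Third, a good that stays in our round-robin pile may move many times, whereas~\cite{IMMP} bounds the disruptions of every individual job. Is such a guarantee possible for EF1? Finally, we do not know whether departures force more than a constant number of adjustments per update.

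\end{document}
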